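\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qbar{\overline{\mathbb Q}}
\def\Nbar{\overline{N}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}

\begin{document}
\title{The Gol'dberg conjecture for $p$-adic meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental meromorphic function on the affine line over a complete algebraically closed extension of $\Q_p$, and let $q\geq 1$. We prove that
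$$q\Nbar(r,f)+m(r,f)\leq N(r,1/f^{(q)})+O(\log r+\log T(r,f))$$
outside a set of finite logarithmic measure. This establishes the $p$-adic form of Gol'dberg's conjecture, without any assumption on growth or on multiplicities, and with the coefficient $q$ in place of the classical $q-1$.

The inequality remains true when $d^q/dz^q$ is replaced by any differential operator of order $q$ over $\Qbar(z)$. Examples show that the coefficients are optimal, and that the term $\log T(r,f)$, the exceptional set and the algebraicity assumption are all needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A classical principle of value distribution theory says that the poles of a meromorphic function force its higher derivatives to vanish. Its quantitative form is a conjecture of Gol'dberg: if $f$ is transcendental and meromorphic in the complex plane, then
\begin{equation}\label{eq: goldberg}
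\Nbar(r,f)\leq N(r,1/f'')+o(T(r,f))
\end{equation}
outside a small set of radii. Here $\Nbar(r,f)$ counts the distinct poles of $f$, $N(r,1/f'')$ counts the zeros of $f''$, and $T(r,f)$ is the characteristic function. Frank and Weissenborn \cite{FW} settled the case of simple poles by means of a Wronskian. The general case is a theorem of Yamanoi \cite{Ya13}, who bounded $(q-1)\Nbar(r,f)$ in terms of the zeros of $f^{(q)}$, for every $q\geq 2$. The function $\tan z$ shows that $q-1$ is the right coefficient. Yamanoi's proof builds on his second main theorem for moving targets \cite{Ya04}, and uses Ahlfors' theory of covering surfaces and holomorphic motions.

\smallskip
The same question arises over a complete algebraically closed extension $k$ of $\Q_p$, where Nevanlinna theory is well developed \cite{Bou,HY}. Yamanoi's tools are not available there. Moreover, differentiation can make a $p$-adic function arbitrarily small, as it does to $z^{p^n}$, and by Jensen's formula a derivative which is small has lost zeros.

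The closest earlier results restrict the multiple poles. Boussaf, Escassut and Ojeda \cite{BEO} proved that $f'$ has infinitely many zeros when $f$ is transcendental with finitely many multiple poles. B\'ezivin, Boussaf and Escassut \cite{BBE} extended this to functions whose multiple poles, counted with multiplicity, grow polynomially in number. B\'ezivin \cite{Be} showed that entire functions whose Wronskian is a nonzero polynomial are themselves polynomials. To our knowledge, \eqref{eq: goldberg} has not been proved for arbitrary $p$-adic meromorphic functions.

\smallskip
In this article we prove it, in a form which would be false over the complex numbers. We write $\Qbar$ for the algebraic closure of $\Q$ in $k$, and $m(r,f)$ for the proximity function. The following is contained in Theorem~\ref{thm: main} and Corollary~\ref{cor: borel}.

\begin{thm*}
Let $f$ be a transcendental meromorphic function on $k$, and let $L$ be a monic differential operator of order $q\geq 1$ with coefficients in $\Qbar(z)$, for instance $L=d^q/dz^q$. Then $Lf\neq 0$ and
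$$
q\Nbar(r,f)+m(r,f)\leq N(r,1/Lf)+O(\log r+\log T(r,f))
$$
outside a set of finite logarithmic measure. If $f$ has finite order, there is no exceptional set.
\end{thm*}

For $L=d^2/dz^2$ this is \eqref{eq: goldberg} with its left-hand side doubled. Unlike the complex inequality, it also says something about the first derivative. It implies that $Lf$ has infinitely many zeros unless the multiplicities of the poles of $f$ grow faster than any power of the radius (Corollary~\ref{cor: zeros}); the number of poles plays no role. We also treat operators with transcendental coefficients, in the setting of the Wronskian method.

\begin{thm*}
Let $f$ be as above, and let $b_1,\dots,b_q$ be linearly independent meromorphic functions with $T(r,b_i)=o(T(r,f))$. Let $L$ be the monic operator of order $q$ which annihilates them. Then, outside a set of finite logarithmic measure,
$$
q\Nbar(r,f)+m(r,f)\leq N(r,1/Lf)+o(T(r,f)).
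$$
\end{thm*}

As in \cite{Ya13}, we compare $f$ with solutions of $Ly=0$ which are allowed to depend on the radius. Two ingredients are needed. The first says that if $Lf$ is small on the circle of radius $r$, then $f$ is nearly as close to a \emph{single} solution on the whole circle. It comes from the inequality $|n|\geq 1/n$ for a positive integer $n$, which is also the starting point of \cite{BBE}, together with a bound for the local degrees which is uniform over a finite-dimensional space of functions. For operators over $\Qbar(z)$ we also use the $p$-adic convergence of the formal normal form at infinity, due to Clark and Baldassarri \cite{Cl,Ba}. The second ingredient is a uniform first main theorem, which limits how close $f$ can be to one solution. In the complex plane different solutions occur on different arcs of the circle, and this is why a second main theorem is needed there. We neither use nor prove a $p$-adic analogue of \cite{Ya04}.

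\medskip
The paper is organized as follows. Section~\ref{sec: prelim} fixes the notation and contains the uniform estimates for finite-dimensional spaces of functions. In Section~\ref{sec: lower} we bound $Lf$ from below. The main theorem is proved in Section~\ref{sec: main}, which ends with the examples showing its sharpness.

\section{Some properties of meromorphic functions}\label{sec: prelim}

\subsection{Norms, slopes and counting functions}

\subsubsection{}
We fix a complete algebraically closed valued extension $(k,|\cdot|)$ of $\Q_p$, with $|p|=1/p$. The ordinary absolute value of an integer $n$ is written $|n|_\infty$, so that $|n|\geq |n|_\infty^{-1}$ for $n\neq 0$. We put $\theta=z\,d/dz$.

Let $\cA$ be the ring of series $u=\sum_{n\in\Z}u_nz^n$ over $k$ which converge for all sufficiently large $|z|$, and let $\cM$ be its field of fractions. It is a differential field whose constants are $k$. The series in $\cA$ with finitely many positive powers of $z$ form a subfield $\cK$, the field of germs of functions meromorphic at infinity.

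For large $r$ we put $|u|_r=\max_n|u_n|r^n$. This norm is multiplicative, extends to quotients, and satisfies $|\theta u|_r\leq |u|_r$. For a vector or a matrix we take the maximum over the entries. We recall the following facts (see \cite{HY}).
\begin{enumerate}
\item For $0\neq\psi\in\cM$, the function $\log|\psi|_r$ is continuous and piecewise affine in $\log r$. Its left and right derivatives are integers, which we call the \emph{slopes of $\psi$ at $r$}. The function is convex if $\psi\in\cA$.
\item If $\psi=u/v$ with $u,v\in\cA$ and the two slopes of $v$ at $r$ agree, then $\psi$ has a Laurent expansion $\sum\psi_nz^n$ on a thin annulus around $|z|=r$. We have $|\psi|_r=\max|\psi_n|r^n$, and the largest index at which the maximum is attained is the right slope of $\psi$ at $r$.
\end{enumerate}
A finite-dimensional $k$-subspace of $\cM$ has a common denominator. So (2) applies to all its elements at once, for all large $r$ outside a discrete set.

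\subsubsection{}
A \emph{meromorphic function} is a quotient $f=g/h$ of entire functions on $k$ without common zeros. We always normalize $h$ by $|h|_1=1$, so that $|h|_r\geq 1$ for $r\geq 1$. Let $\mu_a\geq 0$ be the order of the pole of $f$ at $a$. For $r\geq1$ one defines
$$
N(r,f)=\mu_0\log r+\sum_{0<|a|\leq r}\mu_a\log\frac{r}{|a|},\qquad m(r,f)=\log\max(1,|f|_r),
$$
and $T(r,f)=m(r,f)+N(r,f)$. Replacing $\mu_a$ by $\min(1,\mu_a)$ gives $\Nbar(r,f)$. For $f\neq0$, Jensen's formula reads
\begin{equation}\label{eq: jensen}
N(r,1/f)=N(r,f)+\log|f|_r+\text{constant}.
\end{equation}
In particular $N(r,f)=\log|h|_r$ and $T(r,f)=\log\max(|g|_r,|h|_r)$, up to additive constants. The function $f$ is transcendental, that is, not rational, if and only if $T(r,f)/\log r\to\infty$. In that case $f\notin\cK$. We say that $f$ has \emph{finite order} if $\log T(r,f)=O(\log r)$.

\subsection{Finite-dimensional spaces of functions}

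\subsubsection{}
Let $V\subset\cA$ be a $k$-vector space with a finite basis $(v_i)$. We write
$$
\Big\|\sum c_iv_i\Big\|=\max_i|c_i|,\qquad M_V(r)=\max\big(1,\max_i|v_i|_r\big).
$$

\begin{lemma}\label{lem: uniform}
There are constants $c$ and $r_0$ such that, for all nonzero $u\in V$ and all $r_0\leq r<R$:
\begin{enumerate}
\item $r^{-c}\|u\|\leq |u|_r\leq M_V(r)\|u\|$;
\item each slope $n$ of $u$ at $r$ satisfies
$$
-c\leq n\leq \frac{\log M_V(R)+c\log r}{\log(R/r)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $2<s<r_0$ such that all the $v_i$ converge for $|z|\geq s$. Since $k$ is complete, the norms $|\cdot|_s$, $|\cdot|_{r_0}$ and $\|\cdot\|$ on $V$ are equivalent. Hence $|u|_{r_0}/|u|_s$ is bounded below by a positive constant. By convexity, there is $c_1\geq0$, independent of $u$, such that all slopes of $u$ at all $r\geq r_0$ are at least $-c_1$. Therefore $|u|_r\geq r^{-c_1}|u|_{r_0}$. As $r>2$, this gives the lower bounds in (1) and (2) for some $c\geq c_1$. The upper bound in (1) is the ultrametric inequality. Finally, convexity gives $n\log(R/r)\leq\log|u|_R-\log|u|_r$, and we apply (1) at $R$ and at $r$.
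\end{proof}

The next lemma is our uniform first main theorem.

\begin{lemma}\label{lem: distance}
Let $S\subset\cA$ be a finite-dimensional $k$-vector space with a fixed basis, and let $f\notin S$ be a meromorphic function. There is a constant $C$ such that, for all large $r$ and all $y\in S$,
$$
\log|f-y|_r\geq m(r,f)-N(r,f)-\log M_S(r)-C\log r.
$$
\end{lemma}

\begin{proof}
Write $f=g/h$ and let $(y_i)$ be the basis of $S$. The functions $g$ and $hy_i$ are linearly independent. We apply Lemma~\ref{lem: uniform} to their span and to $u=g-hy$, and get
$$
\max(1,\|y\|)\leq r^c|u|_r.
$$
Since $f=u/h+y$ and $|h|_r\geq 1$, it follows that
$$
\max(1,|f|_r)\leq\max\big(1,\,|u|_r,\,M_S(r)\|y\|\big)\leq r^cM_S(r)|u|_r.
$$
It remains to note that $\log|f-y|_r=\log|u|_r-N(r,f)+O(1)$.
\end{proof}

\subsubsection{}
Let $\Phi$ be a continuous nondecreasing function on $[1,\infty)$ with $\Phi(r)\geq\log r$.

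\begin{defn}
We denote by $\cA_\Phi$ the ring of those $u\in\cA$ for which there is a constant $C$ with $\log|u|_r\leq C\Phi(r)$ for all large $r$, and by $\cM_\Phi$ its field of fractions. For $2\leq r<R$ we put
$$
H=H(r,R)=r\left(1+\frac{\Phi(R)}{\log(R/r)}\right).
$$
\end{defn}

The field $\cM_\Phi$ is stable under $d/dz$. It contains $\cK$, and every meromorphic function $f$ with $T(r,f)=O(\Phi(r))$. Since $H\geq r\geq2$, constants and fixed powers of $r$ are bounded by fixed powers of $H$. From now on $C$ denotes a positive constant, independent of $r$ and $R$, which may change from line to line.

\begin{cor}\label{cor: slopes}
Let $V\subset\cM_\Phi$ be a finite-dimensional $k$-vector space. There is a constant $C$ such that, for all large $r$ and all $R>r$, every slope $n$ at $r$ of every nonzero element of $V$ satisfies $1+|n|_\infty\leq H^C$.
\end{cor}

\begin{proof}
Let $v\in\cA_\Phi$ be a common denominator and put $U=vV+kv\subset\cA_\Phi$. A slope of an element of $V$ is a difference of slopes of two elements of $U$. We apply Lemma~\ref{lem: uniform}(2) to $U$, and use $\log M_U(R)+c\log r\leq C\Phi(R)$.
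\end{proof}

\section{Lower bounds for differential operators}\label{sec: lower}

In this section we say that an assertion holds \emph{for almost all $r$} if it holds for all large $r$ outside a discrete set, and for all $R>r$.

\subsection{Systems with constant coefficients}

\begin{lemma}\label{lem: euler}
Let $\Lambda$ be a square matrix of size $d$ over $\Qbar$, and let $V\subset\cM_\Phi$ be a finite-dimensional $k$-vector space. There is a constant $C$ such that the following holds for almost all $r$. For every $Y\in V^d$ there is a vector $Y^0$ of Laurent polynomials over $k$ with
$$
\theta Y^0=\Lambda Y^0\qquad\text{and}\qquad |Y-Y^0|_r\leq H^C\,|\theta Y-\Lambda Y|_r.
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\Lambda$ and $P\in\Z[x]$ its minimal polynomial. If $n\neq\lambda$ is an integer, then $P(n)$ is a nonzero integer, so that
$$
C\,|n-\lambda|\geq|P(n)|\geq|P(n)|_\infty^{-1}.
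$$
Let $\Sigma$ be the finite set of integer eigenvalues of $\Lambda$. By Cramer's rule,
\begin{equation}\label{eq: resolvent}
|(n-\Lambda)^{-1}|\leq C(1+|n|_\infty)^C\qquad\text{for all } n\in\Z\setminus\Sigma.
\end{equation}

We may enlarge $V$ so that it contains $z^n$ for all $n\in\Sigma$. Let $r$ be a large radius at which all elements of $V$ have Laurent expansions. Write $Y=\sum Y_nz^n$ and $B=\theta Y-\Lambda Y=\sum B_nz^n$, so that $B_n=(n-\Lambda)Y_n$. For each $n\in\Sigma$ we fix a projection of $k^d$ onto $\ker(n-\Lambda)$, and let $Y_n^0$ be the image of $Y_n$. Since $n-\Lambda$ is injective on the kernel of the projection, $|Y_n-Y_n^0|\leq C|B_n|$.

Put $Y^0=\sum_{n\in\Sigma}Y_n^0z^n$ and $Z=Y-Y^0=\sum Z_nz^n$. Then $\theta Y^0=\Lambda Y^0$ and $Z\in V^d$. Together with \eqref{eq: resolvent}, the last inequality gives
$$
|Z_n|\leq C(1+|n|_\infty)^C|B_n|\qquad\text{for all }n\in\Z.
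$$
We may assume $Z\neq0$. Choose an entry of $Z$ of maximal norm and let $n$ be its right slope at $r$. Then $|Z|_r=|Z_n|r^n$, and Corollary~\ref{cor: slopes} yields
$$
|Z|_r\leq H^C|B_n|r^n\leq H^C|B|_r.\qedhere
$$
\end{proof}

\begin{rmk}
For $d=1$ and $\Lambda=0$ the function $Y^0$ is a constant, and $|n|_\infty$ is the degree of the map $Y$ on a thin annulus just outside the circle $|z|=r$. The estimate then corresponds to the lower bound $|n|$ for the different of a morphism of annuli of degree $|n|_\infty$; compare \cite{CTT}.
\end{rmk}

\subsection{Operators with a basis of entire solutions}

\begin{prop}\label{prop: entire}
Let $b_1,\dots,b_q\in\cA_\Phi$ be linearly independent entire functions, let $S$ be their span, and let $L$ be the monic operator of order $q$ which annihilates $S$. Let $f\in\cM_\Phi$ be a meromorphic function not in $S$. Then, for almost all $r$,
\begin{equation}\label{eq: approx}
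\inf_{y\in S}|f-y|_r\leq H^C|Lf|_r,
\end{equation}
and consequently
$$
\log|Lf|_r\geq m(r,f)-N(r,f)-\log M_S(r)-C\log H.
$$
\end{prop}

\begin{proof}
We use the classical factorization of $L$. Put $L_0=1$ and, for $1\leq j\leq q$,
$$
\beta_j=L_{j-1}b_j,\qquad L_j=\beta_j\circ\frac{d}{dz}\circ\beta_j^{-1}\circ L_{j-1}.
$$
By induction, $\beta_j$ is a nonzero element of $\cM_\Phi$, and $L_j$ is monic of order $j$ with kernel spanned by $b_1,\dots,b_j$. In particular $L_q=L$. Let $V\subset\cM_\Phi$ be the finite-dimensional space spanned by the functions $\beta_j^{-1}L_{j-1}\phi$, for $1\leq j\leq q$ and $\phi\in S+kf$.

Fix a radius $r$ at which Lemma~\ref{lem: euler} applies to $V$, with $d=1$ and $\Lambda=0$. We construct $\phi_q,\dots,\phi_0\in f+S$, starting from $\phi_q=f$. Given $\phi_j$, put $\psi=\beta_j^{-1}L_{j-1}\phi_j\in V$. Then $\theta\psi=z\beta_j^{-1}L_j\phi_j$, and the lemma provides $c_j\in k$ with $|\psi-c_j|_r\leq H^C|\theta\psi|_r$. Let $\phi_{j-1}=\phi_j-c_jb_j$. Since $L_{j-1}\phi_{j-1}=\beta_j(\psi-c_j)$, we obtain
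$$
|L_{j-1}\phi_{j-1}|_r\leq rH^C|L_j\phi_j|_r.
$$
After $q$ steps we have $|\phi_0|_r\leq H^C|Lf|_r$, which is \eqref{eq: approx}. The last assertion follows from Lemma~\ref{lem: distance}.
\end{proof}

\subsection{Operators with rational coefficients}

\subsubsection{}
An operator over $\Qbar(z)$ usually has no meromorphic solutions. We use instead its normal form at infinity.

\begin{thm}[Turrittin, Clark, Baldassarri]\label{thm: normal form}
Let $A$ be a square matrix of size $q$ over $\Qbar(z)$. There are an integer $e\geq1$ and a matrix $G\in\mathrm{GL}_q(\cK)$ such that $G\circ(\theta-eA(z^e))\circ G^{-1}$ is block diagonal, with blocks
$$
\theta-Q_j-\Lambda_j.
$$
Here $Q_j\in z\Qbar[z]$ acts as a scalar, and $\Lambda_j$ is a constant matrix over $\Qbar$.
\end{thm}

\begin{proof}
With $G$ over $\Qbar((1/z))$, this is the formal classification of differential systems \cite[Theorem 3.1]{vdPS}. The entries of $G$ are formal solutions of linear differential equations over $\Qbar(z)$. Such formal solutions have a positive $p$-adic radius of convergence \cite{Cl}; see also \cite{Ba}.
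\end{proof}

\subsubsection{}
We now combine this normal form with Lemma~\ref{lem: euler}.

\begin{prop}\label{prop: rational}
Let $L$ be a monic operator of order $q\geq1$ over $\Qbar(z)$, and let $f\in\cM_\Phi$ be a transcendental meromorphic function. Then $Lf\neq0$ and, for almost all $r$,
$$
\log|Lf|_r\geq m(r,f)-N(r,f)-C\log H.
$$
\end{prop}

\begin{proof}
The operator $z^qL$ is a monic polynomial in $\theta$. Let $A$ be its companion matrix and put $Y=(f,\theta f,\dots,\theta^{q-1}f)^t$. Then
\begin{equation}\label{eq: system}
\theta Y-AY=B,\qquad B=(0,\dots,0,z^qLf)^t.
\end{equation}

Suppose first that Theorem~\ref{thm: normal form} holds with $e=1$. Let $Y_{[j]}$ and $B_{[j]}$ be the blocks of $GY$ and $GB$. Their entries lie in $\cM_\Phi$, and
$$
(\theta-Q_j-\Lambda_j)Y_{[j]}=B_{[j]}.
$$
If $Q_j\neq0$, then $|Q_j|_r>\max(1,|\Lambda_j|)$ for large $r$. Hence $|B_{[j]}|_r=|Q_j|_r|Y_{[j]}|_r\geq|Y_{[j]}|_r$, and we put $Y_{[j]}^0=0$. If $Q_j=0$, we take for $Y_{[j]}^0$ the vector given by Lemma~\ref{lem: euler}. These blocks form a vector $Y^0$ of Laurent polynomials, depending on $r$, which solves the homogeneous system in normal form and satisfies
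$$
|GY-Y^0|_r\leq H^C|GB|_r.
$$

Let $S$ be the finite-dimensional space of the first entries of the solutions of $\theta X=AX$ in $\cK^q$. The first entry $y$ of $G^{-1}Y^0$ belongs to $S$. The norms $|G|_r$ and $|G^{-1}|_r$ are bounded by a power of $r$, so that
$$
|f-y|_r\leq H^C|Lf|_r.
$$
Since $S\subset\cK$, we have $f\notin S$ and $M_S(r)\leq r^C$. Thus $Lf\neq0$, and Lemma~\ref{lem: distance} gives the required inequality.

For general $e$, we deduce from \eqref{eq: system} that $(\theta-eA(z^e))Y(z^e)=eB(z^e)$. We apply the same argument to this system, at the radii $r^{1/e}<R^{1/e}$ and with the function $\rho\mapsto\Phi(\rho^e)$ in place of $\Phi$. The corresponding quantity $H$ is at most $eH(r,R)$. Moreover $|\psi(z^e)|_{r^{1/e}}=|\psi|_r$ for all $\psi\in\cM$. Hence the functions $m$ and $N$ of $f(z^e)$ at $r^{1/e}$ agree, up to constants, with those of $f$ at $r$, and we obtain the same conclusion.
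\end{proof}

\section{Poles and zeros}\label{sec: main}

\subsection{The main inequality}

We can now compare the poles of $f$ with the zeros of $Lf$.

\begin{thm}\label{thm: main}
Let $f$ be a transcendental meromorphic function and $L$ a monic differential operator of order $q\geq1$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item The coefficients of $L$ belong to $\Qbar(z)$. We then put $\tau(r)=0$.
\item $L$ annihilates $q$ linearly independent meromorphic functions $b_1,\dots,b_q$, whose span does not contain $f$. We then put $\tau(r)=\sum_iT(r,b_i)$.
\end{enumerate}
Let $\Phi(r)=T(r,f)+\tau(r)+\log r$. Then $Lf\neq0$, and there are constants $C$ and $r_0$ such that, whenever $r_0\leq r<R$,
\begin{equation}\label{eq: main}
q\Nbar(r,f)+m(r,f)\leq N(r,1/Lf)+C\left(\tau(r)+\log r+\log\Big(1+\frac{\Phi(R)}{\log(R/r)}\Big)\right).
\end{equation}
\end{thm}

\begin{proof}
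The error term is $C(\tau(r)+\log H)$. For fixed $R$, both sides of \eqref{eq: main} are continuous in $r$, so we may discard a discrete set of radii.

Assume (1). The coefficients of $L$ have finitely many poles. At any other point, a pole of $f$ of order $\mu$ is a pole of $Lf$ of order $\mu+q$. Hence
$$
N(r,Lf)\geq N(r,f)+q\Nbar(r,f)-C\log r.
$$
By Proposition~\ref{prop: rational} we have $Lf\neq0$ and, using \eqref{eq: jensen},
$$
N(r,1/Lf)=N(r,Lf)+\log|Lf|_r+O(1)\geq q\Nbar(r,f)+m(r,f)-C\log H.
$$

Assume (2). The kernel of $L$ is the span $S$ of the $b_i$, so $Lf\neq0$. Suppose first that the $b_i$ are entire. In terms of Wronskians,
$$
Lf=W(b_1,\dots,b_q,f)/W(b_1,\dots,b_q).
$$
Let $a$ be a pole of $f$ of order $\mu$. We can choose a basis of $S$ whose orders at $a$ are distinct. They are nonnegative, hence different from $-\mu$. In characteristic $0$, the Wronskian of $d$ functions of distinct orders $e_1,\dots,e_d$ has order $\sum e_i-d(d-1)/2$. It follows that $Lf$ has a pole of order $\mu+q$ at $a$, and so $N(r,Lf)\geq N(r,f)+q\Nbar(r,f)$. By \eqref{eq: jensen} and Proposition~\ref{prop: entire},
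\begin{equation}\label{eq: entire case}
N(r,1/Lf)\geq q\Nbar(r,f)+m(r,f)-\log M_S(r)-C\log H.
\end{equation}
This step only uses that $f\in\cM_\Phi\setminus S$ and $S\subset\cA_\Phi$.

In general, let $v$ be the product of the denominators of the $b_i$. For $r\geq1$ we have
$$
|v|_r\geq1,\qquad N(r,1/v)\leq\tau(r),\qquad \log|vb_i|_r\leq2\tau(r)+O(1).
$$
The monic operator $v\circ L\circ v^{-1}$ annihilates the entire functions $vb_i$ and sends $vf$ to $vLf$. Applying \eqref{eq: entire case} to it, we get
$$
N(r,1/(vLf))\geq q\Nbar(r,vf)+m(r,vf)-2\tau(r)-C\log H.
$$
Finally, $N(r,1/(vLf))\leq N(r,1/Lf)+\tau(r)$, $\Nbar(r,vf)\geq\Nbar(r,f)-\tau(r)$ and $m(r,vf)\geq m(r,f)$. This proves \eqref{eq: main}.
\end{proof}

The two theorems of the introduction are the two cases of the next statement.

\begin{cor}\label{cor: borel}
Under the assumptions of Theorem~\ref{thm: main},
$$
q\Nbar(r,f)+m(r,f)\leq N(r,1/Lf)+O\big(\tau(r)+\log r+\log T(r,f)\big)
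$$
outside a set of finite logarithmic measure. If $\log\Phi(r)=O(\log r)$, this holds for all large $r$.
\end{cor}

\begin{proof}
Define $R$ by $\log(R/r)=1/\Phi(r)$. Borel's lemma \cite[Lemma 2.4]{Ha}, in the variable $\log r$, says that $\Phi(R)\leq2\Phi(r)$ outside a set of finite logarithmic measure. The last logarithm in \eqref{eq: main} is then at most $\log(1+2\Phi(r)^2)$. For the second assertion, take $R=2r$.
\end{proof}

\begin{cor}\label{cor: zeros}
Let $f$ be a transcendental meromorphic function and $L$ a monic operator of positive order over $\Qbar(z)$. Let $\mu(r)$ be the largest order of a pole of $f$ in $|z|\leq r$, with $\mu(r)=1$ if there is none. If
$$
\liminf_{r\to\infty}\frac{\log\mu(r)}{\log r}<\infty,
$$
then $Lf$ has infinitely many zeros.
\end{cor}

\begin{proof}
There are a constant $c$ and radii $r_j\to\infty$ with $\mu(r_j)\leq r_j^c$. For large $j$ we choose $s_j\in[\sqrt{r_j},r_j]$ outside the exceptional set of Corollary~\ref{cor: borel}. Then $\mu(s_j)\leq s_j^{2c}$. Suppose that $Lf$ has finitely many zeros, so that
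\begin{equation}\label{eq: few}
\Nbar(s_j,f)+m(s_j,f)\leq C\big(\log s_j+\log T(s_j,f)\big).
\end{equation}
Now $T(s_j,f)$ is at most $s_j^{2c}$ times the left-hand side, which forces $\log T(s_j,f)=O(\log s_j)$. Hence both terms on the left of \eqref{eq: few} are $O(\log s_j)$. Thus $f$ has finitely many poles and $T(s_j,f)=O(\log s_j)$. This contradicts the transcendence of $f$.
\end{proof}

\subsection{Sharpness}

\subsubsection{}
Let $L=d^q/dz^q$ and $f=g/h$. We have $|f^{(q)}|_r\leq r^{-q}|f-P|_r$ for every polynomial $P$ of degree less than $q$. Together with \eqref{eq: approx} and \eqref{eq: jensen}, this gives the asymptotic equality
$$
N(r,1/f^{(q)})=q\Nbar(r,f)+\inf_{\deg P<q}\log|g-Ph|_r+O(\log r+\log T(r,f))
$$
outside a set of finite logarithmic measure. Taking $P=0$, we see that the infimum is at most $m(r,f)+O(1)$ when $f$ has no zeros, and also when $f$ has no poles. In both cases Corollary~\ref{cor: borel} is an asymptotic equality. So the coefficients of $\Nbar(r,f)$ and of $m(r,f)$ are optimal.

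\subsubsection{}
The remaining examples have a common form. Let $n_1<n_2<\cdots$ be positive integers, and put
$$
h=c+\sum_{j\geq1}(p^jz)^{n_j},\qquad f=1/h.
$$
The function $h$ is entire, and $h'$ has countably many zeros. We can therefore choose $c$ with $|c|=1$ so that all zeros of $h$ are simple. Then
$$
\Nbar(r,f)=T(r,f)=\log|h|_r.
$$
Let $\lambda\in\Z_p$, $L=d/dz-\lambda/z$ and $u=\theta h+\lambda h$. Since $Lf=-u/(zh^2)$, we have $N(r,1/Lf)\leq\log|u|_r+O(1)$. For $j\geq2$ and $p^j\leq r\leq p^{j+1}$, inspection of the monomials gives
\begin{equation}\label{eq: example}
T(r,f)\geq n_j\log(r/p^j),\qquad |u|_r\leq\max\big(p^{(j+1)n_{j-1}},\ |n_j+\lambda|\,(r/p^j)^{n_j}\big).
\end{equation}

\begin{prop}\label{prop: examples}
\hfill
\begin{enumerate}
\item There is a transcendental meromorphic function $f$ with $\Nbar(r,f)=T(r,f)$ such that $N(r,1/f')=o(T(r,f))$ along a sequence of radii tending to infinity. Moreover $\log T(r,f)/\log r\to\infty$ and, for all large $r$,
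$$
N(r,1/f')\leq\Nbar(r,f)-\log T(r,f)+\log\log r+O(1).
$$
\item There are $\lambda\in\Z_p$ and a transcendental meromorphic function $f$ with $\Nbar(r,f)=T(r,f)$ such that, for $L=d/dz-\lambda/z$, we have $N(r,1/Lf)=o(T(r,f))$ outside a set of finite logarithmic measure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\lambda=0$ and let the $n_j$ be powers of $p$ with $\log n_j\geq j^2n_{j-1}$. The radius $s_j=p^jn_j^{1/n_j}$ lies in $[p^j,p^{j+1}]$, and $|n_j|(s_j/p^j)^{n_j}=1$. By \eqref{eq: example},
$$
N(s_j,1/f')\leq(j+1)n_{j-1}\log p+O(1),\qquad T(s_j,f)\geq j^2n_{j-1}.
$$
This proves the first assertion. For $r\geq p^{j+1}$ we have $T(r,f)\geq n_j\log p$, whence $\log T(r,f)/\log r\to\infty$.

Now write $T=T(r,f)$. The coefficients of $h$ have absolute value at most $1$. So a monomial of $u=\theta h$ of degree $n_j\leq T/(2\log r)$ has norm at most $e^{T/2}$. Any other monomial has norm at most $|n_j|\,|h|_r=e^T/n_j\leq2e^T(\log r)/T$. The last inequality follows.

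(2) Choose the $n_j$ so that $n_j\geq j^4n_{j-1}$ and $n_{j+1}\equiv n_j$ modulo $p^{n_j}$, and let $\lambda=-\lim n_j\in\Z_p$. Then $|n_j+\lambda|\leq p^{-n_j}$. By \eqref{eq: example}, on $[p^j,p^{j+1}]$ we have
$$
N(r,1/Lf)\leq(j+1)n_{j-1}\log p+O(1),
$$
while $T(r,f)\geq j^2n_{j-1}$ as soon as $\log(r/p^j)\geq j^{-2}$. The excluded radii have logarithmic measure at most $\sum j^{-2}$.
\end{proof}

\begin{rmk}
By (1), neither the exceptional set nor the term $\log T(r,f)$ can be removed from Corollary~\ref{cor: borel}. By (2), the field $\Qbar(z)$ cannot be replaced by $\Q_p(z)$ in Theorem~\ref{thm: main}. These examples concern the coefficient $q$. We do not know whether the weaker inequality with coefficient $q-1$ and error $o(T(r,f))$ holds without an exceptional set, or for all operators with small meromorphic coefficients which do not annihilate $f$.
\end{rmk}

\begin{thebibliography}{99}

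\bibitem{Ba}
Francesco Baldassarri.
\newblock Differential modules and singular points of $p$-adic differential equations.
\newblock {\em Adv. in Math.} 44: 155--179, 1982.

\bibitem{Be}
Jean-Paul B\'ezivin.
\newblock Wronskien et \'equations diff\'erentielles $p$-adiques.
\newblock {\em Acta Arith.} 158: 61--78, 2013.

\bibitem{BBE}
Jean-Paul B\'ezivin, Kamal Boussaf, Alain Escassut.
\newblock Zeros of the derivative of a $p$-adic meromorphic function.
\newblock {\em Bull. Sci. Math.} 136: 839--847, 2012.

\bibitem{BEO}
Kamal Boussaf, Alain Escassut, Jacqueline Ojeda.
\newblock Zeros of the derivative of a $p$-adic meromorphic function and applications.
\newblock {\em Bull. Belg. Math. Soc. Simon Stevin} 19: 367--372, 2012.

\bibitem{Bou}
Abdelbaki Boutabaa.
\newblock Th\'eorie de Nevanlinna $p$-adique.
\newblock {\em Manuscripta Math.} 67: 251--269, 1990.

\bibitem{Cl}
D.~N. Clark.
\newblock A note on the $p$-adic convergence of solutions of linear differential equations.
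\newblock {\em Proc. Amer. Math. Soc.} 17: 262--269, 1966.

\bibitem{CTT}
Adina Cohen, Michael Temkin, Dmitri Trushin.
\newblock Morphisms of Berkovich curves and the different function.
\newblock {\em Adv. Math.} 303: 800--858, 2016.

\bibitem{FW}
G\"unter Frank, Gerd Weissenborn.
\newblock Rational deficient functions of meromorphic functions.
\newblock {\em Bull. London Math. Soc.} 18: 29--33, 1986.

\bibitem{Ha}
Walter K. Hayman.
\newblock {\em Meromorphic functions}.
\newblock Clarendon Press, Oxford, 1964.

\bibitem{HY}
Pei-Chu Hu, Chung-Chun Yang.
\newblock {\em Meromorphic functions over non-Archimedean fields}.
\newblock Kluwer, Dordrecht, 2000.

\bibitem{vdPS}
Marius van der Put, Michael F. Singer.
\newblock {\em Galois theory of linear differential equations}.
\newblock Grundlehren der Mathematischen Wissenschaften 328, Springer, Berlin, 2003.

\bibitem{Ya04}
Katsutoshi Yamanoi.
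\newblock The second main theorem for small functions and related problems.
\newblock {\em Acta Math.} 192: 225--294, 2004.

\bibitem{Ya13}
Katsutoshi Yamanoi.
\newblock Zeros of higher derivatives of meromorphic functions in the complex plane.
\newblock {\em Proc. London Math. Soc.} (3) 106: 703--780, 2013.

\end{thebibliography}
\end{document}
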